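\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand\fg{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\fs{\mathfrak s}
\newcommand\fa{\mathfrak a}
\newcommand\fz{\mathfrak z}
\newcommand\ca{\mathcal}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Commuting Hamiltonians for Isomonodromic Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any genus, any reductive group and any type of pole, we write isomonodromic deformations as the sum of a flat symplectic connection and the flows of Poisson commuting Hitchin Hamiltonians. The Higgs field is the difference between the given connection and a reference connection on the same bundle, whose monodromy ranges over a Lagrangian. Unitary references give a canonical real form of this description over all stable bundles at once, and complex Lagrangians give holomorphic forms locally. Without poles, in genus at least three and for topologically trivial bundles, there are no other holomorphic references of this kind. For $GL_n$ and $SL_2$, none of them is algebraic.
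\end{abstract}
\maketitle

\section{Introduction}

Isomonodromic deformations on the Riemann sphere are Hamiltonian in a strong sense. One trivialises the bundle and treats the connection matrix as a Higgs field. The deformation in the time $t_j$ then splits as $\partial_j+X_{H_j}$. The ``explicit derivatives'' $\partial_j$ commute and preserve the symplectic form, the $H_j$ are spectral invariants, and
\begin{equation}\label{strong}
\{H_j,H_k\}=0,\qquad \partial_jH_k=\partial_kH_j .
\end{equation}
These identities link the equations to integrable systems, and they yield the $\tau$-function of Jimbo, Miwa and Ueno \cite{JMU}. At irregular poles even the definition of $\partial_j$ takes some work; see Yamakawa \cite{Ya} and Bertola, Harnad and Hurtubise \cite{BHH}.

In higher genus the deformations are still symplectic \cite{Iw,Bo1}, but there is no trivial connection to subtract. Krichever \cite{Kr} found Hamiltonians in terms of Tjurin parameters. Hurtubise \cite{Hu} explained and extended this by presenting the general bundle as a modification of a fixed bundle with connection. The fixed connection induces a second splitting $I_0$, alongside the isomonodromic splitting $I$, and the main result of \cite{Hu} is that $I-I_0$ is Hamiltonian. This holds for $GL_n$, for poles with regular semisimple leading term, and over a dense open set of bundles. Wong \cite{Wo} treated other groups, and Komyo \cite{Ko} covered the whole moduli space of parabolic connections by charts of this type. Inaba \cite{In} constructed the deformations at generic ramified poles. In the descriptions of \cite{Kr,Hu,Wo,Ko} the Higgs field has apparent singularities, and \eqref{strong} is not established. The relation with the Hitchin system \cite{Hi} appears, for simple poles, in work of Levin and Olshanetsky \cite{LO}, who obtain commuting quadratic Hamiltonians from a gauge fixing in an infinite dimensional reduction. It is also studied by Ben-Zvi and Frenkel \cite{BZF}.

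The purpose of this paper is to recover the whole of the genus zero picture. We keep from \cite{Hu} the idea of comparing two splittings, but change the reference. Each bundle $V$ is given its own flat connection $\nabla_0$, whose monodromy is constrained to lie in a fixed Lagrangian of the character variety. Then $\Phi=\nabla-\nabla_0$ is a Higgs field on $V$ with no apparent singularities. We prove (Theorem \ref{main}) that the resulting $I_0$ is flat and symplectic, that $I-I_0$ is generated by Hitchin Hamiltonians of $\Phi$, and that \eqref{strong} holds. The group is any connected reductive group, and the poles may be non-generic or ramified.

Complex Lagrangians give a holomorphic statement near every stable bundle. The unitary representations are Lagrangian for the real part of the symplectic form, and they give a canonical statement over all stable bundles and all times at once (Corollary \ref{global}). That local holomorphic sections identify the space of connections on a fixed curve with a cotangent bundle is known; see Takhtajan \cite{Ta}, where it is also noted that no global holomorphic section exists.

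One would most like a reference given by algebraic formulae, as in genus zero, even at the price of poles and branching. We show that this is impossible. Consider connections without poles on topologically trivial bundles. In genus at least three, flatness of $I_0$ forces the reference to come from a fixed Lagrangian (Theorem \ref{converse}). In genus at least two, for $GL_n$ and for $SL_2$, such a reference is never algebraic (Theorem \ref{noalg}). We do not settle the last point for other semisimple groups, and our positive results do not reach arbitrary unstable bundles.

Section 2 introduces the reference connections, and section 3 does the local work at a pole. Section 4 builds the phase spaces over the moduli, and section 5 gives the Hamiltonian description. Sections 6 and 7 contain the converse and the obstruction.

\section{A configuration space; reference connections}

Let $G$ be a connected complex reductive group, with Lie algebra $\fg$, centre $\fz\subset\fg$ and Cartan subalgebra $\ft$. Fix a non-degenerate invariant symmetric form $\la\,,\ra$ on $\fg$, real on a compact real form. We use matrix notation.

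Let $\ca B$ be a complex manifold parametrising a holomorphic family of compact Riemann surfaces $X_t$ of genus $g$. These carry marked points $p_1,\dots,p_m$, $m\geq0$, and a coordinate $z$ centred at each $p_i$. Locally on $\ca B$, or along a path, we regard the $X_t$ as complex structures on one surface $\Sigma$, all agreeing on fixed coordinate discs about the $p_i$. A tangent vector $u$ to $\ca B$ then has a Beltrami differential $\mu_u$ vanishing on the discs: to first order, the $(1,0)$-forms are the multiples of $dz+\epsilon\mu_u\,d\bar z$.

We write $d$ for the exterior derivative on $\Sigma$, and $\delta$ for that on a space of parameters. A subscript $u$ or $v$ denotes the derivative along a tangent vector to the parameters. For one-forms with values in an adjoint bundle, set
\[
(\alpha,\beta)=\frac1{2\pi i}\int_\Sigma\la\alpha\wedge\beta\ra .
\]

We allow $\Sigma$ to be an orbifold. At a marked point of order $\nu$, the coordinate $z$ lives on the uniformising disc, and $\mathbb Z/\nu$ acts on the bundle through a fixed $\sigma\in G$. All local objects are then equivariant, and $\res$ means $1/\nu$ times the residue in $z$. Taking invariants under a finite group is exact and respects duality, so the arguments below apply unchanged, and we suppress this from the notation. Orbifold points serve to include ramified poles. They also remove any restriction on the degree for $GL_n$: a bundle of degree $k$ can be tensored with $\ca O(-\frac knp)$ and its logarithmic connection, which only shifts a residue by a scalar.

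\begin{definition}\label{ref}
Let $A(r)$, $r\in R$, be a smooth family of flat connections on a fixed smooth $G$-bundle over $\Sigma$. The bundle is trivialised on the marked discs, and $A(r)=0$ there. Let $V=V(r,t)$ be the holomorphic bundle on $X_t$ defined by $A(r)$. We call this a \emph{reference family} if, for the $(r,t)$ under consideration:
\begin{enumerate}
\item[(i)] $H^0(X_t,\ad V)$ is a fixed Lie algebra $\fa$ of sections parallel for all $A(r)$;
\item[(ii)] $v\mapsto[A_v^{0,1}]$ is an isomorphism of real vector spaces $T_rR\to H^1(X_t,\ad V)$;
\item[(iii)] $\re(A_u,A_v)=0$ for all $u,v\in T_rR$.
\end{enumerate}
It is \emph{holomorphic} if $R$ is complex and $A(r)$ is holomorphic in $r$. In that case (iii) gives $(A_u,A_v)=0$.
\end{definition}

The form $(A_u,A_v)$ is the Atiyah--Bott--Goldman form \cite{AB,Go1}, so (iii) is a Lagrangian condition. Any family of flat connections can, locally in $r$, be gauged to vanish on the discs. Note that $A(r)$ does not depend on $t$.

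\begin{proposition}\label{exist}
a) The irreducible unitary flat connections form, locally, reference families with $\fa=\fz$, valid for every $t$.

b) A flat connection on a bundle $V$ over $X_{t_0}$ with $H^0(\ad V)=\fz$ belongs to a holomorphic reference family, valid for $t$ near $t_0$.
\end{proposition}

\begin{proof}
a) Let $R$ be a local slice in the space of irreducible unitary connections. Its tangent space consists of the harmonic one-forms with values in the compact form. By Hodge theory, their $(0,1)$-parts give $H^1(\ad V)$, and holomorphic sections of $\ad V$ are parallel. This proves (i) and (ii). The pairing $(A_u,A_v)$ is purely imaginary, which is (iii).

b) The deformation space of the flat connection is smooth and symplectic \cite{Go1}. Since $H^0(\ad V)=\fz$, the hypercohomology sequence of $\ad V\to\ad V\otimes K$ shows that its tangent space surjects onto $H^1(\ad V)$. The kernel is the Lagrangian $H^0(\ad V\otimes K)$. Take for $R$ a germ of complex Lagrangian submanifold transverse to this kernel. Conditions (i) and (ii) are open.
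\end{proof}

We call $V$ \emph{stable} if it arises as in a). By \cite{NS,Ra}, and \cite{MS,BS} for orbifolds, this is the usual notion for bundles of degree zero, and the unitary connection is determined by $V$. An explicit instance of b) is given by the Schottky representations, near their good unitary points \cite{CFF}. In genus zero one can take for $R$ a point, with $A=0$ and $\fa=\fg$.

\section{Poles}

We work at one marked point. Fix an irregular type $Q\in z^{-1}\ft[z^{-1}]$, depending holomorphically on $t\in\ca B$. We assume that it is \emph{admissible} \cite{Bo2}: for each root $\alpha$, the order of the pole of $\alpha(Q)$ is independent of $t$. Let $\fg_0$ be the centraliser of $Q$. For $k\geq1$, let $\fg_k$ be the sum of the root spaces for which this order is $k$, and put $\fg_+=\bigoplus_{k\geq1}\fg_k$. Then $\ad Q_u$ vanishes on $\fg_0$, and has a pole of order at most $k$ on $\fg_k$.

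A meromorphic connection $d+\Phi$ on the disc, with a framing $f\in G$, has \emph{type $Q$} if there is a holomorphic $G$-valued $F$, with $F(0)=f$, such that
\begin{equation}\label{normal}
F^{-1}\Phi F=N+\text{holomorphic},\qquad N=dQ+\Lambda\frac{dz}z,\quad\Lambda\in\fg_0 .
\end{equation}
The exponent $\Lambda$ is free, as in the partially reduced spaces of \cite{Hu}. The case $Q=0$ is that of a simple pole. By \cite{BV}, every meromorphic connection takes this form, for suitable $\nu,\sigma,Q$, after a meromorphic change of trivialisation on a ramified cover of the disc. Set
\[
M=F^{-1}\Phi F,\qquad Z=F^{-1}dF,\qquad C=M+Z,\qquad Y_u=F^{-1}F_u .
\]
Thus $C$ is the connection matrix in the frame $F$. With $d_C=d+[C,\cdot\,]$, we have
\begin{equation}\label{variations}
Z_u=dY_u+[Z,Y_u],\qquad C_u=F^{-1}\Phi_uF+d_CY_u .
\end{equation}

The operator $\ad N$ preserves each $\fg_k((z))$. For $k\geq1$ it is $z^{-k-1}dz$ times an operator invertible at $z=0$. Let
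\[
\fs=\bigoplus_{k\geq0}z^{k+1}\fg_k[[z]] .
\]
This is the Lie algebra of those $\xi=O(z)$ for which $[N,\xi]$ is holomorphic. By admissibility,
\begin{equation}\label{adm}
[Q_u,\xi]=O(z)\qquad\text{for }\xi\in\fs .
\end{equation}

\begin{lemma}\label{frames}
a) The pair $(\Phi,f)$ determines $\Lambda$, and determines $F$ up to right multiplication by $\exp\fs$.

b) One can choose $F$ so that the $\fg_+$-component of $C$ vanishes to any prescribed order. The same holds with $M$ in place of $C$.
\end{lemma}

\begin{proof}
a) Two choices of $F$ differ by an element $b$, with $b(0)=1$, which fixes $dQ$ modulo simple poles. Such elements form a closed subgroup of a pro-unipotent group, so $b=e^\xi$, where $[dQ,\xi]$ has at most a simple pole. On this subgroup, $b\mapsto\res(b^{-1}dQ\,b)$ is a homomorphism to $\fg$. Its value is therefore $\res[dQ,\xi]\in\fg_+$. This is the change in $\Lambda$, which also lies in $\fg_0$. So it vanishes, and $\xi\in\fs$.

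b) Suppose that the component $C^+$ is $O(z^j)$, with $j\geq0$. Replace $F$ by $Fe^\xi$, where $\xi=-(\ad N)^{-1}C^+$. Then $\xi\in\fs$ and $\xi=O(z^{j+2})$, and the new component is $O(z^{j+1})$. The same argument applies to $M$.
\end{proof}

Let $P$ be the polar part of $\Phi$, and let $\ca E\to\ca B$ be the space of polar data $(t,f,P)$. By the lemma, $\ca E$ is the quotient of the space of triples $(t,\Lambda,F)$ by $\exp\fs$; only a finite jet of $F$ matters. Define one-forms by
\begin{equation}\label{localforms}
\theta_0(u)=\res\big(\la N,Y_u\ra-\la Q_u,Z\ra\big),\qquad h(u)=\res\la Q_u,M\ra .
\end{equation}
The next proposition is a version, for our poles, of the construction of explicit derivatives in \cite{Ya,BHH}.

\begin{proposition}\label{local}
a) The form $h$ does not depend on the choice of $F$.

b) The form $\varpi=\delta\theta_0$ descends to $\ca E$, and is symplectic on the fibres of $\ca E\to\ca B$. The action of $G$ has moment map $\res P$.

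c) The kernel of $\varpi$ is a complete flat connection on $\ca E\to\ca B$. Along it, $f$ and $\Lambda$ are constant, and $P_u$ is the polar part of $d(FQ_uF^{-1})$.
\end{proposition}

\begin{proof}
a) The variation of $h(u)$ along $\xi\in\fs$ is
\[
\res\la Q_u,[M,\xi]\ra=\res\la M-N,[\xi,Q_u]\ra,
\]
since $Q_u$ commutes with $N$. It vanishes by \eqref{adm}.

b) Put $E_u=\Lambda_u\,dz/z+[Q_u,Z]$. For commuting vector fields, the derivative of $Y_v$ along $u$ minus that of $Y_u$ along $v$ is $-[Y_u,Y_v]$. Using \eqref{variations} and integrating by parts, we find
\begin{equation}\label{varpi}
\varpi(u,v)=\res\big(\la E_u-[N,Y_u],Y_v\ra-\la E_v,Y_u\ra\big).
\end{equation}
If $u$ is tangent to an orbit of $\exp\fs$, then $E_u=0$ and $Y_u\in\fs$, and \eqref{varpi} vanishes by \eqref{adm}. As $\varpi$ is closed, it descends.

Now let $u$ be vertical over $\ca B$, and orthogonal to all vertical $v$. Varying $Y_v$ shows that $\Lambda_u\,dz/z-[N,Y_u]$ is holomorphic. Varying $\Lambda_v$ shows that $Y_u(0)$ has no $\fg_0$-component. Hence $Y_u\in\fs$ and $\Lambda_u=0$, which proves non-degeneracy. Finally, $\theta_0$ is invariant under left multiplication of $F$ by constants, and its value on the generator $x\in\fg$ is $\res\la P,x\ra$.

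c) Lift a vector $u$ on $\ca B$ by
\begin{equation}\label{lift}
\Lambda_u=0,\qquad Y_u=(\ad N)^{-1}[Q_u,Z].
\end{equation}
Then $Y_u=O(z)$, so that $f$ is constant. By \eqref{varpi}, for any $v$,
\[
\varpi(u,v)=-\res\la[Q_v,Z],(\ad N)^{-1}[Q_u,Z]\ra .
\]
The operators $\ad Q_v$, $(\ad N)^{-1}$ and $\ad Q_u$ on $\fg_+((z))$ commute and are skew. Their product is skew, so the expression vanishes. The lifts thus span the kernel, which is integrable since $\varpi$ is closed. Modulo holomorphic terms,
\[
F^{-1}P_uF\equiv dQ_u-[N,Y_u]=dQ_u+[Z,Q_u]=F^{-1}d(FQ_uF^{-1})F .
\]

For completeness, write $F=f\exp\sum_{j\geq1}\eta_jz^j$. The operator $(\ad N)^{-1}\ad Q_u$ sends $z^{j-1}\fg[[z]]dz$ into $z^j\fg[[z]]$. So, along a path in $\ca B$, \eqref{lift} is a linear equation for $\eta_j$, with an inhomogeneous term depending on $\eta_1,\dots,\eta_{j-1}$. These equations are solved successively along the whole path.
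\end{proof}

By Lemma \ref{frames} b), $h$ is a spectral invariant. For $GL_n$ and the trace form, let $q$ run over the distinct diagonal entries of $Q$, and let $\Phi_q$ be the summand of $\Phi$ with eigenvalues $dq+O(dz/z)$. Then $h(u)=\sum_q\res(q_u\tr\Phi_q)$.

\section{Phase spaces over the moduli}

Fix an admissible $Q_i$ at each $p_i$. Let $\ca P\to\ca B$ be the moduli space of bundles on $X_t$ with a connection that is holomorphic away from the $p_i$, and framed of type $Q_i$ at $p_i$. Locally, a family of these is presented as a family of flat connections $a$ on $\Sigma-\{p_i\}$, meromorphic on the marked discs in fixed trivialisations. The notation of section 3 applies on each disc. Set
\begin{equation}\label{Omega}
\Omega(u,v)=(a_u,a_v)+\sum_i\big(\varpi_i-\delta h_i\big)(u,v).
\end{equation}
The integrand of $(a_u,a_v)$ vanishes on the discs, where both forms have type $(1,0)$. The two-form $\Omega$ is closed.

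A tangent vector $u$ is \emph{isomonodromic} if there is a section $U$ of the adjoint bundle on $\Sigma-\{p_i\}$, meromorphic on the discs, with
\begin{equation}\label{iso}
a_u=d_aU,\qquad W:=F^{-1}UF+Y_u=Q_u+O(z)\quad\text{at each }p_i .
\end{equation}
By \eqref{adm}, this does not depend on $F$. These are the usual deformation equations \cite{JMU,Bo1}: the connection extends flatly in the direction $u$, and in the frame $F$ its new component is $Q_u+O(z)$. Two-forms with the following property go back to Iwasaki \cite{Iw}; see also \cite{Kr,Ko,Ya}.

\begin{proposition}\label{kernel}
Isomonodromic vectors lie in the kernel of $\Omega$.
\end{proposition}

\begin{proof}
Let $u$ satisfy \eqref{iso}, and let $v$ be arbitrary. Since $d_aa_v=0$, Stokes' theorem gives $(a_u,a_v)=-\sum_i\res\la U,a_v\ra$. We compute one residue, choosing $F$ so that $C^+$ vanishes to high order at the given point of the family. By \eqref{variations}, $C_u=d_CW$, and
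\begin{align*}
\res\la U,a_v\ra&=\res\la W-Y_u,\,C_v-d_CY_v\ra\\
&=\res\la W,C_v\ra+\res\big(\la N_u,Y_v\ra-\la N_v,Y_u\ra-\la N,[Y_u,Y_v]\ra\big).
\end{align*}
The second term is the exterior derivative of the one-form $\res\la N,Y\ra$, evaluated on $(u,v)$.

For the first term, write $W=Q_u+W'$, with $W'=O(z)$. Then
\[
\res\la W',C_v\ra=\res\la W',dQ_v\ra=-\res\la Q_v,dW\ra=-\res\la Q_v,C_u\ra+\res\la[Q_v,C],W\ra .
\]
The last residue is zero, because $[Q_v,C]$ is holomorphic and $\fg_+$-valued. So the first term is $\res(\la Q_u,C_v\ra-\la Q_v,C_u\ra)$. Altogether, $\res\la U,a_v\ra$ is the value on $(u,v)$ of the exterior derivative of
\[
\res\big(\la N,Y\ra-\la\delta Q,C\ra\big)=\theta_0-h .
\]
It cancels the local term in \eqref{Omega}.
\end{proof}

Infinitesimal gauge transformations holomorphic on the discs are isomonodromic vectors, as are infinitesimal diffeomorphisms fixing the discs. Hence $\Omega$ is independent of the presentation, and lives on $\ca P$. In a gauge with $F=1$, its restriction $\omega$ to the fibres is $(a_u,a_v)$. This is the Atiyah--Bott form, as extended to poles by Boalch \cite{Bo1}, and up to a constant it is the form used in \cite{Hu}.

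Now choose a reference family $R$. Let $\widetilde{\ca P}_R$ be the space of framed connections of the given types on the bundles $V(r,t)$. We write these as
\[
a=A(r)+\Phi,
\]
where $\Phi$ is a section of $\ad V\otimes K$, with poles only at the $p_i$. By (i) and (ii), $R$ is a Kuranishi space for $V$, over which its infinitesimal automorphisms extend. So the local quotient $\ca P_R$ of $\widetilde{\ca P}_R$ by $\fa$ is a chart of $\ca P$. Define
\[
\theta(u)=(\Phi,A_u),\qquad\Omega_0=\delta\theta+\sum_i\varpi_i .
\]
Let $p\in T^*_rR$ be the covector $v\mapsto\re(\Phi,A_v)$. For a holomorphic family, we take the complex covector $v\mapsto(\Phi,A_v)$ instead.

\begin{proposition}\label{chart}
a) The covector $p$ and the polar data identify $\widetilde{\ca P}_R$ with the submanifold of $T^*R\times(\ca E_1\times_{\ca B}\dots\times_{\ca B}\ca E_m)$ defined by
\[
\sum_i\res\la P_i,x\ra=0\qquad\text{for all }x\in\fa .
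\]

b) The form $\re\Omega_0$ descends to $\ca P_R$ and is symplectic on the fibres. Its kernel is a flat symplectic connection $I_0$, which keeps $(r,p)$ fixed and moves the polar data as in Proposition \ref{local} c).

c) Every tangent vector to $\ca B$ has an isomonodromic lift at every point of $\ca P_R$.
\end{proposition}

\begin{proof}
a) By Serre duality, the equations are the condition for a $\Phi$ with polar parts $P_i$ to exist. Such $\Phi$ form an affine space over $H^0(\ad V\otimes K)$. By duality and (ii), $p$ maps this space isomorphically onto $T_r^*R$.

b) The form $\re\theta$ is the tautological form of $T^*R$. A section $x\in\fa$ is constant on the discs and commutes with each $A_v$, so it acts trivially on $T^*R$. By Proposition \ref{local} b), the equations in a) say that the moment map of $\fa$ vanishes. If $m>0$, then $\fa$ acts freely on the framings; if $m=0$, it acts trivially and there are no equations. So the fibres of $\ca P_R$ are symplectic quotients. The connection of Proposition \ref{local} c) fixes each $\res P_i$, so it preserves the equations. It commutes with $\fa$ and lies in the kernel of $\Omega_0$. This proves b).

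c) Let $u$ be tangent to $\ca B$, and choose each $F$ with $C^+$ vanishing to high order. Let $U^0$ be the sum of the sections $FQ_uF^{-1}$, cut off inside the discs. By (ii), there are $v\in T_rR$ and a smooth global section $U^1$ such that $U=U^0+U^1$ satisfies
\[
\bar\partial_AU=A_v^{0,1}+\mu_u\Phi\qquad\text{away from the }p_i .
\]
Vary $r$ by $v$, and $\Phi$ by $d_aU-A_v$. The $(0,1)$-part of the latter is $\mu_u\Phi$, as is needed for $\Phi$ to stay of type $(1,0)$, and the linearised flatness equation holds. On each disc take $Y_u=-F^{-1}U^1F$, which is holomorphic near $p_i$. Then $W=Q_u$, and $C_u=d_CQ_u$ equals $dQ_u$ plus holomorphic terms. So \eqref{normal} is preserved, with $\Lambda_u=0$. This gives a tangent vector satisfying \eqref{iso}.
\end{proof}

\section{Hamiltonian flows}

Our Hamiltonians are the components of a one-form $H$, which depends only on the projection of $u$ to $\ca B$:
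\begin{equation}\label{H}
H(u)=\frac1{4\pi i}\int_\Sigma\la\mu_u\Phi\wedge\Phi\ra+\sum_ih_i(u).
\end{equation}
The first term pairs the quadratic differential $\la\Phi,\Phi\ra$ with the Kodaira--Spencer class of the curve with its coordinates. The others are the residues of eigenvalues found in section 3. All are Hitchin Hamiltonians of $\Phi$.

We treat two cases together. If the reference family is holomorphic, the $t_j$ are holomorphic coordinates on $\ca B$. In this case $p$ and $H$ are holomorphic, being Serre pairings of $\Phi$ with the Kodaira--Spencer classes of holomorphic families. Otherwise, the $t_j$ are real coordinates, and $\omega$, $\Omega$, $\Omega_0$, $H$ are replaced by their real parts. Write $H=\sum H_j\,\delta t_j$. On the fibres, define $X_\phi$ by $\iota_{X_\phi}\omega=-\delta\phi$, and set $\{\phi,\psi\}=X_\phi\psi$.

\begin{theorem}\label{main}
Let $R$ be any reference family. On $\ca P_R$ the isomonodromic lift $I$ is unique, and $I_0$ is a flat connection preserving $\omega$. Let $\partial_j$ be the lift of $\partial/\partial t_j$ under $I_0$. Then:

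a) $I(\partial/\partial t_j)-\partial_j=X_{H_j}$.

b) $\{H_j,H_k\}=0$ and $\partial_jH_k=\partial_kH_j$ for all $j,k$.

c) $H$ is closed on each isomonodromic leaf, and so defines there a local function $\tau$ with $\delta\log\tau=-H$.
\end{theorem}

\begin{proof}
Expand $(a_u,a_v)$, with $a=A+\Phi$. The term $(A_u,A_v)$ drops out by (iii). The cross terms give
\[
(\Phi_u,A_v)+(A_u,\Phi_v)=\delta\theta(u,v).
\]
The last term is $(\Phi_u,\Phi_v)=-\delta\kappa(u,v)$, where $\kappa(u)=\frac12(\Phi_u,\Phi)$. As $\Phi$ has type $(1,0)$, only the $(0,1)$-part of $\Phi_u$ contributes to $\kappa(u)$, and this part is $\mu_u\Phi$. So $\kappa$ is the first term of \eqref{H}, and \eqref{Omega} becomes
\begin{equation}\label{cartan}
\Omega=\Omega_0-\delta H .
\end{equation}

In particular $\omega$ is the restriction of $\Omega_0$ to the fibres. By Proposition \ref{chart} b), it is non-degenerate, and $I_0$ is flat and preserves it. By Propositions \ref{kernel} and \ref{chart} c), the isomonodromic lift exists, is unique, and spans the kernel of $\Omega$. Write it as $\partial_j+X$, with $X$ vertical. Pairing with a vertical vector $w$ in \eqref{cartan} gives $\omega(X,w)+\delta H_j(w)=0$. This is a).

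For b), we rescale. For $c>0$, the types $cQ_i$ are again admissible, and $\Phi\mapsto c\Phi$ identifies $\ca P_R$ with the corresponding space for these types. It multiplies $\theta$ and $\theta_0$ by $c$, and $H$ by $c^2$. So the form $\Omega$ of that space pulls back to
\[
\Omega_c=c\,\Omega_0-c^2\delta H .
\]
By a), applied to the types $cQ_i$, the vectors $u_j=\partial_j+cX_{H_j}$ lie in the kernel of $\Omega_c$. Since $\omega(X_{H_j},X_{H_k})=\{H_j,H_k\}$, we get
\[
0=\Omega_c(u_j,u_k)=-c^2\big(\partial_jH_k-\partial_kH_j\big)-c^3\{H_j,H_k\}.
\]
This holds for all $c>0$, which proves b). Finally, the value of $\delta H$ on two isomonodromic lifts is $\partial_jH_k-\partial_kH_j+2\{H_j,H_k\}=0$. This is c).
\end{proof}

On the sphere, with $R$ a point and generic poles, we recover the structure described in \cite{BHH}, and $\tau$ is the function of \cite{JMU}. By Proposition \ref{exist} b), the holomorphic case applies near every flat bundle with $H^0(\ad V)=\fz$, and in particular near every stable bundle. With the unitary family, the result is global. Let $\ca P^{st}\subset\ca P$ be the open set where the underlying bundle is stable.

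\begin{corollary}\label{global}
On $\ca P^{st}$, let $\Phi$ be the difference between $\nabla$ and the unitary flat connection of its bundle. Then $I_0$ is a globally defined, complete, flat connection, preserving $\re\omega$. If $\ca B$ is connected and simply connected, it gives a trivialisation
\[
\ca P^{st}\simeq\ca B\times\ca P^{st}_{t_0}
\]
as a family of real symplectic orbifolds. In this trivialisation, the isomonodromy equations are Hamilton's equations for the functions $\re H_j$, and these satisfy \eqref{strong}.
\end{corollary}

\begin{proof}
The charts $\ca P_R$ of Proposition \ref{exist} a) cover $\ca P^{st}$. The field $\Phi$, and so $H$, is independent of the chart. By Theorem \ref{main} a), so is $I_0$. Along $I_0$ the point $(r,p)$ is fixed, and the chart is valid for every $t$. Completeness therefore follows from Proposition \ref{local} c).
\end{proof}

\section{A converse}

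From now on there are no marked or orbifold points, $g\geq2$, and the bundles are topologically trivial. Let $\ca N\to\ca B$ be the relative moduli space of stable bundles, where $\ca B$ is open in Teichm\"uller space. Then $\ca P^{st}$ is an affine bundle over $\ca N$, modelled on the relative cotangent bundle. In the chart of a holomorphic reference family, \eqref{cartan} reads
\begin{equation}\label{nopoles}
\Omega=\delta\Big(p\cdot\delta r-\sum_jH_j(p)\,\delta t_j\Big),
\end{equation}
where the $H_j$ are Hitchin's quadratic forms on $H^0(\ad V\otimes K)$.

Let $s$ be any local holomorphic section of $\ca P^{st}\to\ca N$ that is Lagrangian in each fibre over $\ca B$. Equivalently, $\nabla\mapsto\nabla-s(V)$ is a symplectic identification with the Hitchin phase space. Put $H_j^s=H_j(\nabla-s(V))$. One can always define a connection $I^s$ by subtracting $X_{H^s_j}$ from $I(\partial/\partial t_j)$. The question is whether it is flat.

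\begin{theorem}\label{converse}
Let $g\geq3$. Then $I^s$ is flat if and only if $s$ comes locally from a holomorphic reference family, that is, if and only if the monodromies of the $s(V)$ sweep out a Lagrangian independent of $t$.
\end{theorem}

We first need to separate values of Higgs fields.

\begin{lemma}\label{separate}
Let $X$ have genus $g\geq3$. For general $V$ and general $x,y\in X$, the evaluation of $H^0(\ad V\otimes K)$ at $x$ and $y$ is onto the sum of the two fibres.
\end{lemma}

\begin{proof}
By Serre duality, we must show that $H^0(\ad V(x+y))=H^0(\ad V)$. Choose $x\neq y$ with $h^0(\ca O(2x+y))=1$. This deals with the centre, so assume that $G$ is semisimple. By semicontinuity, it suffices to find one topologically trivial $V$ with $H^0(\ad V(x+y))=0$.

Let $V_0$ be a general bundle of degree zero for the maximal torus. Since $2\leq g-1$, its root line bundles have no sections after twisting by $x+y$. So $H^0(\ad V_0(x+y))=\ft$. Let $e=\sum(e_\alpha+e_{-\alpha})$, summed over the simple roots, with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Define $V_\epsilon$ by regluing $V_0$ at $x$ with $\exp(\epsilon e/z)$.

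Suppose that $\ad V_\epsilon(x+y)$ has a non-zero section for all small $\epsilon$. Then there is a family of sections $\phi=\phi_0+\epsilon\phi_1+\cdots$, with $\phi_0\neq0$. Each $\phi_k$ is a section of $\ad V_0$ away from $x$, with at most a simple pole at $y$, and $\exp(\epsilon\ad e/z)\phi$ has at most a simple pole at $x$. The terms of order zero and one in $\epsilon$ give $\phi_0,\phi_1\in\ft$. The term of order two shows that the $\ft$-component of $\phi_2$ has polar divisor at most $2x+y$. Its coefficient of $z^{-2}$ is the $\ft$-component of $-\frac12[e,[e,\phi_0]]$, namely $-\sum\alpha(\phi_0)\alpha^\vee$. This must vanish, by the choice of $x,y$. So $\phi_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
One direction is Theorem \ref{main}. For the other, work in a chart \eqref{nopoles}. There $s$ is given by $p=\partial S/\partial r$ for some function $S(r,t)$. In the coordinates $r$ and $p'=p-\partial S/\partial r$, we have
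\[
\Omega=\delta\Big(p'\cdot\delta r-\sum_j(H^s_j+l_j+f_j)\,\delta t_j\Big),
\]
where $H^s_j=H_j(p')$, the function $l_j$ is linear in $p'$, and $f_j$ depends only on $(r,t)$. So $I$ has Hamiltonians $H^s_j+l_j+f_j$ in these coordinates, and $I^s$ has Hamiltonians $l_j+f_j$.

A connection with Hamiltonians $G_j$ is flat exactly when the functions
\[
\partial G_k/\partial t_j-\partial G_j/\partial t_k+\{G_j,G_k\}
\]
depend only on $t$. Both $I$ and $I^s$ are flat. Comparing the terms linear in $p'$ gives $\{H_j^s,f_k\}=\{H_k^s,f_j\}$.

Let $\Psi_k\in H^0(\ad V\otimes K)$ be the differential of $f_k$ with respect to $r$. Let $q^k$ be the basis of $H^0(K^2)$ dual to the $\partial/\partial t_k$. The last identity says that, for every $\Phi\in H^0(\ad V\otimes K)$, the coefficient of $q^j$ in $\la\Phi,\Psi_k\ra$ is symmetric in $j,k$. In other words,
\[
\sum_kq^k(x)\la\Phi(y),\Psi_k(y)\ra=\sum_kq^k(y)\la\Phi(x),\Psi_k(x)\ra .
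\]
For general $V,x,y$, the lemma lets us take $\Phi(x)=0$ and $\Phi(y)$ arbitrary. Thus $\sum_kq^k(x)\Psi_k(y)=0$, and all the $\Psi_k$ vanish, first for general $V$ and then everywhere. Hamilton's equations now show that $I$ is tangent to $\{p'=0\}$, the image of $s$. So the monodromies of the $s(V)$ form locally a fixed Lagrangian.
\end{proof}

\section{There is no algebraic version}

Now let $\ca B$ be a smooth irreducible variety carrying a family of curves, \'etale over the moduli stack of curves of genus $g\geq2$. Then $\ca P^{st}\to\ca N$ is an algebraic affine bundle \cite{Si}. An \emph{algebraic reference} is an irreducible subvariety $\ca Z\subset\ca P^{st}$, dominant and generically finite over $\ca N$, on whose smooth locus $\Omega$ vanishes. Note that $\Omega$ vanishes on the section $\{p=0\}$ given by a holomorphic reference family. So, if this section is a branch of an algebraic function, possibly multivalued and with poles, its Zariski closure is an algebraic reference.

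\begin{theorem}\label{noalg}
For $G=GL_n$, $n\geq1$, and for $G=SL_2$, there is no algebraic reference. Consequently, for these groups and $g\geq3$, the connection $I^s$ is not flat for any algebraic $s$.
\end{theorem}

The second statement follows from the first and Theorem \ref{converse}. For $GL_n$, the first follows from the next two propositions. We use the trace form, and identify the cotangent space to $\ca N_t$ at $V$ with $H^0(\ad V\otimes K)$.

\begin{proposition}\label{polar}
Suppose that there is an algebraic reference for $GL_n$. Then there is an irreducible divisor $D\subset\ca N$, dominating $\ca B$, such that the conormal vector $\Phi$ to $D_t$ at a general point satisfies $\tr\Phi^2=0$ and $\tr\Phi\neq0$.
\end{proposition}

\begin{proof}
Let $\widetilde{\ca N}$ be the normalisation of $\ca N$ in the function field of $\ca Z$. We have a rational map $s:\widetilde{\ca N}\to\ca P^{st}$ over $\ca N$, regular away from its polar divisors.

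Suppose that the image in $\ca N$ of each polar divisor either fails to dominate $\ca B$, or is invariant under tensoring by line bundles of degree zero. Then a general orbit $V\otimes\Jac(X_t)$ misses all these images, and $s$ is regular on its preimage, a projective variety. Taking monodromy maps this variety holomorphically to the character variety, which is affine. The image is finite, which is absurd, since the orbit has dimension $g$. So some polar divisor has an image $D$ which dominates $\ca B$ and is not invariant. Its general conormal vector does not annihilate $H^1(\ca O)\cdot\mathrm{Id}$, and so has non-zero trace.

Near a general point of $D$, take coordinates $(x,y,t)$ on $\ca N$, with $D=\{x=0\}$ and $y$ a vector, such that $\widetilde{\ca N}$ is given by $x=w^e$. Changing the fibre coordinates in \eqref{nopoles} gives
\[
\Omega=\delta\Big(p_x\,\delta x+p_y\cdot\delta y-\sum_jG_j\,\delta t_j\Big),
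\]
where $G_j-H_j(p)$ is linear in $p$. So the meromorphic form
\[
ew^{e-1}p_x\,\delta w+p_y\cdot\delta y-\sum_jG_j\,\delta t_j,
\]
pulled back by $s$, is closed. If a component of $p_y$, or some $G_j$, has a pole of order $k\geq1$ along $w=0$, then closedness forces $w^{e-1}p_x$ to have a pole of order at least $k+1$. As $s$ has a pole, $p_x$ therefore has a pole of some order $k_0\geq1$, while $p_y$ and the $G_j$ have poles of smaller order. Then $H_j(p)$ has a pole of order at most $k_0$. Its coefficient of $w^{-2k_0}$ is a non-zero multiple of the value of $H_j$ on the conormal vector $\delta x$. These values thus vanish for all $j$, which means that $\tr\Phi^2=0$.
\end{proof}

\begin{proposition}
Let $D\subset\ca N$ be an irreducible divisor dominating $\ca B$. If the conormal vectors to the $D_t$ satisfy $\tr\Phi^2=0$, they satisfy $\tr\Phi=0$.
\end{proposition}

\begin{proof}
Let $\ca C$ be the variety of triples $(t,V,\Phi)$, where $D$ is smooth over $\ca B$ at $V$, and $\Phi$ is conormal to $D_t$. Each $\ca C_t$ is a conic Lagrangian, so the tautological form $\theta$ vanishes on it. The quadratic Hamiltonians also vanish on it, so their vector fields are tangent to it. Recall that the flow attached to $\mu\in H^1(T_{X_t})$ leaves $\Phi$ fixed, and adds multiples of $\mu\Phi$ to $\bar\partial$.

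After replacing $\ca C$ by a variety \'etale over it, we can arrange the following; each item holds at the generic point after a finite extension, and spreads out.
\begin{itemize}
\item There is a universal bundle over $\ca C$.
\item There are smooth morphisms $\ca C\to\ca Y\to\ca B$. The fibres $\ca C_y$ of the first are irreducible, and \'etale over the level sets of the characteristic polynomial of $\Phi$.
\item There is a smooth family, over $\ca Y$, of connected covers $\pi:S_y\to X_t$, on which $\Phi$ has distinct eigenvalues $\lambda_1,\dots,\lambda_\ell\in H^0(\pi^*K)$, of multiplicities $m_1,\dots,m_\ell$.
\item The kernels of the operators $(\Phi-\lambda_j)^k\prod_{i<j}(\Phi-\lambda_i)^{m_i}$, $k\leq m_j$, form a family of flags of subbundles of $\pi^*V$.
\end{itemize}
Let $L_j$ be the product of the determinants of the graded pieces on which $\Phi$ acts by $\lambda_j$. These give a morphism $\psi=(L_j):\ca C_y\to\operatorname{Pic}(S_y)^\ell$. Let $J_y\subset\Jac(S_y)^\ell$ be the abelian subvariety generated by differences of its values. For large $k$, it is the image of $\ca C_y^{2k}$ under the alternating sum. By generic smoothness, $\Lie J_y\subset H^1(S_y,\ca O)^\ell$ is therefore the span of the images of the differential of $\psi$. We may shrink $\ca Y$ so that the $J_y$ form a smooth family. We note two properties of $J_y$.

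First, let $b\in H^1(\ad V)$ be the variation of $V$ along a tangent vector to $\ca C_y$. As in Ginzburg's treatment of the nilpotent cone \cite{Gi}, $\pi^*b$ is represented by a form preserving the flag. Computing $\tr(\Phi\, b)$ on the graded pieces gives
\[
0=\deg\pi\cdot(\Phi,b)=\sum_j(\lambda_j,b_j),
\]
where $b_j$ is the variation of $L_j$, and the last pairings are taken on $S_y$. So $\lambda=(\lambda_j)$, regarded as a tuple of one-forms on $S_y$, annihilates $\Lie J_y$.

Second, the flow attached to $\mu$ is tangent to $\ca C_y$ and preserves the flag. It moves $L_j$ in the direction $m_j\beta_j$, where $\beta_j$ is the class of $\pi^*\mu\cdot\lambda_j$ in $H^1(S_y,\ca O)$. Hence $(m_j\beta_j)\in\Lie J_y$.

The subspace $E=\Lie J_y\oplus\overline{\Lie J_y}$ of $H^1(S_y,\mathbb C)^\ell$ is defined over $\mathbb Q$, and so is flat for the Gauss--Manin connection. By the first property and by type, $\lambda$ is orthogonal to $E$ under the cup product. So is its Gauss--Manin derivative, along any tangent vector to $\ca Y$ lying over $\mu$. Up to sign, the $(0,1)$-part of this derivative is the contraction of $\lambda$ with the Kodaira--Spencer class of $S_y$. That class has image $\pi^*\mu$ in $H^1(\pi^*T_{X_t})$, and $\lambda_j$ is a section of $\pi^*K$, so the contraction is $(\beta_j)$. Pairing with the element $(m_j\bar\beta_j)$ of $E$ gives
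\[
\sum_jm_j\|\beta_j\|^2=0
\]
in the Hodge norm. Thus all the $\beta_j$ vanish.

It follows that $\pi^*(\mu\tr\Phi)=\sum m_j\beta_j=0$. So $\mu\tr\Phi=0$ in $H^1(X_t,\ca O)$ for every $\mu$. By Serre duality, the product of $\tr\Phi$ with every holomorphic one-form is zero, and $\tr\Phi=0$.
\end{proof}

This proves Theorem \ref{noalg} for $GL_n$. The determinant plays a role in that argument, and for $SL_2$ we use Dehn twists instead, in the spirit of \cite{CL,GX}.

\begin{proof}[Proof of Theorem \ref{noalg} for $SL_2$]
Replace $\ca Z$ by its closure in the relative moduli space of irreducible connections. Analytically, this space is the flat bundle over $\ca B$ whose fibre is the irreducible part of the character variety, and $I$ is its flat connection \cite{Si}. The tangent spaces of $\ca Z$ are maximal isotropic for $\Omega$, so they contain $I$. Hence $\ca Z$ is a union of isomonodromic leaves. Its fibre $\ca Z_t$ is Lagrangian, and is invariant under the image of $\pi_1(\ca B)$ in the mapping class group. This image has finite index, since $\ca B$ dominates the moduli of curves.

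Let $Z'$ be a component of the smooth locus of $\ca Z_t$. Let $\gamma$ be a simple closed curve, and put $\phi=\tr\rho(\gamma)$, where $\rho$ is the monodromy. Suppose that $\phi$ is not constant on $Z'$. As $Z'$ is quasi-projective, it carries no non-constant bounded holomorphic function. The complement of $[-1,1]$ in the sphere is conformally a disc, so the open set $\phi(Z')$ meets this interval. The critical values of $\phi|_{Z'}$ are countable. We can therefore choose a non-critical point $\rho\in Z'$ with $\phi(\rho)=2\cos\pi\vartheta$, for some irrational real $\vartheta$.

A power of the Dehn twist about $\gamma$ preserves $\ca Z_t$, and acts on $\rho$ by regluing along $\gamma$ with a power of $\rho(\gamma)$. The powers of this element are dense in a circle in its centraliser. Since $\ca Z_t$ is closed, it contains the regluings of $\rho$ by all elements of this circle near the identity. By Goldman \cite{Go2}, the velocity of this path is a non-zero multiple of $X_\phi$. So $X_\phi$ is tangent to $Z'$ at $\rho$. As $Z'$ is isotropic, $\rho$ is a critical point of $\phi|_{Z'}$, a contradiction.

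The traces of all simple closed curves are thus constant on $Z'$. They generate the coordinate ring of the character variety \cite{GX}, so $Z'$ is a point. This contradicts $\dim Z'=3g-3$.
\end{proof}

\end{document}
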